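\documentclass[aps,prd]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Casimir energy and vacuum stability in warped heterotic $M$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Casimir energy of the bulk fields in low-energy heterotic $M$-theory is calculated to leading
order in the gravitino mass. On the universal domain wall it is obtained in closed form, as a
correction to the K\"ahler potential, for arbitrary warping and with all of the five-dimensional
supermultiplets included. For small warping the calculation is extended to eleven dimensions, where
the massive Calabi-Yau modes cancel at every brane separation and leave a term proportional to the
Euler number. The Casimir energy cannot lift a supersymmetric vacuum within perturbation theory.
However, in the effective theory with two gaugino condensates and $h_{2,1}>h_{1,1}=1$ it creates
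other minima, with zero or positive energy, at which the loop correction is small and both volume
moduli and both axions are massive.
\end{abstract}

\maketitle

\section{Introduction}

At strong coupling and low energy, the $E_8\times E_8$ heterotic string is described by
eleven-dimensional supergravity between two boundaries \cite{HW}. Reduction on a Calabi-Yau space
gives a gauged supergravity in five dimensions, whose ground state is a warped domain wall
\cite{LOSW}. Stabilising the moduli of this wall usually leaves a negative vacuum energy, and extra
ingredients such as anti-5-branes \cite{BO} or bundle moduli \cite{CS} have been used to raise it.

Ahmed and Moss \cite{AM} suggested that the Casimir energy of the bulk fields could do this
instead. They found a positive contribution from the gravitino in the presence of gaugino
condensates. Their calculation neglected the warping and the massive modes of the Calabi-Yau space,
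and the second approximation was only marginally justified at their vacuum. They left the removal
of both restrictions as open problems. The closest results available elsewhere are the following:
\begin{itemize}
\item For a flat fifth dimension, the Casimir energy is described by a correction to the K\"ahler
potential proportional to $N_H-N_V-2$, where $N_H$ and $N_V$ count the massless hypermultiplets and
vector multiplets (see Refs. \cite{LO,CST}).
\item For a slice of $AdS_5$, the correction is known at any warping \cite{GRSST,Falkowski}. Katz
et al. \cite{KRSS} used it to find the Casimir energy of vacua with small negative curvature.
\item For the heterotic domain wall, the five-dimensional boundary conditions \cite{MOS} and the
spectra of the vector multiplets \cite{MN} and of the graviton (see Ref. \cite{Ying}) are known.
The coupled graviphoton and hypermultiplet fluctuations were examined in Ref. \cite{Ahmed}, but
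their contribution to the energy was not obtained.
\end{itemize}

In this paper we address both problems. We find the Casimir correction on the heterotic domain wall
for arbitrary warping, Eq. (\ref{main}), and show that warping can reverse its sign. We then show
that the massive Calabi-Yau modes cancel at leading order in small warping, which is the regime
where they are not already heavy compared with the inverse brane separation. The calculation is
done on a solution of the field equations and involves only physical masses, so there is no gauge
to choose.

The result changes the way in which the vacuum energy can be balanced. At the supersymmetric vacua
used in Ref. \cite{AM}, the Casimir energy is a small fraction of the classical energy whenever the
loop expansion is valid. We show that the same superpotential has a second family of minima, in
which the Casimir energy balances terms induced by the warping. Small corrections to a no-scale
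model have been used in a similar way in five-dimensional supergravity \cite{LO,BMS} and in weakly
coupled string theory \cite{BB,CAW}. In heterotic $M$-theory, a recent combination of condensates
with a negative Casimir energy gave a de Sitter maximum \cite{ABCV}.

Sect. \ref{hmt} sets out the background and the approximations. The Casimir correction is stated
and applied to moduli stabilisation in Sect. \ref{ms}, and it is derived in Sect. \ref{ve}. The
mode equations are in the appendix. We use the signature $-+\dots+$ and follow the notation of
Ref. \cite{AM} where possible, but write $U$ for the potential to distinguish it from the volume
modulus $V$.

\section{Heterotic $M$-theory in five dimensions}
\label{hmt}

Reduction on a Calabi-Yau space $Y$ gives a gravity multiplet, $h_{1,1}-1$ vector multiplets and
$h_{2,1}+1$ hypermultiplets. We use the two-derivative action of Refs. \cite{LOSW,MOS}. The brane
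charge $\alpha$ is treated exactly. Mixing between bulk fluctuations and the boundary gauge
multiplets, which is of higher order in $\kappa_{11}^{2/3}$, is neglected.

\subsection{Background}

The universal solution has constant Calabi-Yau shape moduli. In the five-dimensional Einstein
frame,
\begin{equation}
ds^2=dz^2+V^{1/3}\eta_{\mu\nu}dx^\mu dx^\nu,\qquad \frac{dV}{dz}=-\sqrt2\,\alpha ,
\label{metric}
\end{equation}
where $Vv_{CY}$ is the volume of $Y$. The boundary values $V_1>V_2>0$ are moduli. We set
$d=V_1-V_2$, and small warping means $d\ll V_1$. A conformal coordinate $u$ is given by
\begin{equation}
u=\frac{3\sqrt2}{5\alpha}V^{5/6},\qquad
ds^2=a^2\left(du^2+\eta_{\mu\nu}dx^\mu dx^\nu\right),\qquad a=V^{1/6}\propto u^{1/5},
\label{udef}
\end{equation}
and the boundaries lie at $u_1>u_2$.

In four dimensions the $V_i$ are the real parts of chiral superfields $S_i$. After absorbing a
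constant into the superpotential, the K\"ahler potential is $K=-3\ln F$, with the classical value
\cite{CST}
\begin{equation}
F_0=V_1^{4/3}-V_2^{4/3}.
\label{f0}
\end{equation}
A mode of mass $k$ in the metric $\eta_{\mu\nu}$ has mass $m=kF_0^{-1/2}$ in the four-dimensional
Einstein frame. The gravitational couplings are related by
$\kappa_4^2=4\sqrt2\,\alpha\kappa_5^2/3$ and $\kappa_5^2=\kappa_{11}^2/v_{CY}$.

\subsection{Energy scales}

The scales can be written in terms of the gauge coupling $\alpha_{GUT}$ and a topological parameter
$\beta$ \cite{AM},
\begin{equation}
\alpha=\frac{\beta\alpha_{GUT}^{1/2}}{2v_{CY}^{1/6}},\qquad
\alpha^2\kappa_4^2=\frac{\beta^3\alpha_{GUT}^3}{6\pi}.
\label{scales}
\end{equation}
The brane separation is $l_5=d/(\sqrt2\alpha)$. For $V\approx1$, the lightest massive Calabi-Yau
mode has $m_{CY}^2=\lambda_1v_{CY}^{-1/3}$, where $\lambda_1$ is a dimensionless eigenvalue. Hence
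\begin{equation}
l_5m_{CY}=\left(\frac{2\lambda_1}{\alpha_{GUT}}\right)^{1/2}\frac d\beta .
\label{lm}
\end{equation}
Computed values of $\lambda_1$ lie roughly between 20 and 100 \cite{BBDO}. With
$\alpha_{GUT}=0.04$, we have $l_5m_{CY}\le1$ only when $d$ is below about $0.03\beta$. For $\beta$
of order one, a five-dimensional calculation at arbitrary warping and an eleven-dimensional
calculation at small warping therefore have overlapping ranges of validity.

\subsection{Condensates and fluxes}

A gaugino condensate on each boundary, together with a flux, gives the superpotential
\cite{AM08,AM}
\begin{equation}
W=be^{-\mu S_2}+ce^{-\tau S_1}-w .
\label{W}
\end{equation}
We make the usual assumptions that the condensates can be represented by these terms in a locally
supersymmetric action, and that $W$ is not renormalised in perturbation theory. The gravitino mass
$m_{3/2}=e^{K/2}|W|$ and the moduli masses are taken to be far below the Kaluza-Klein scale. To
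second order in $W$, the effect of the Kaluza-Klein modes on the potential
\begin{equation}
U=\kappa_4^{-2}e^K\left(K^{i\bar\jmath}D_iW\,\overline{D_jW}-3|W|^2\right)
\label{U}
\end{equation}
is then contained in a correction $\delta K$.

It will help to have $U$ in terms of a general function $F(V_1,V_2)$. Let subscripts on $F$ denote
derivatives with respect to $V_i$, let $F^{ij}$ be the inverse of $F_{ij}$, and put
$P_i=2\,\partial W/\partial S_i$. Then
\begin{equation}
3\kappa_4^2F^2U=-\begin{pmatrix}3\bar W&\bar P_i\end{pmatrix}
\begin{pmatrix}F&F_j\\F_i&F_{ij}\end{pmatrix}^{-1}
\begin{pmatrix}3W\\P_j\end{pmatrix}.
\end{equation}
Block inversion about the entry $F$ reproduces Eq. (\ref{U}). Block inversion about $F_{ij}$ gives
\begin{equation}
G\equiv\frac43\kappa_4^2F^2U=\frac4Q|Z|^2-\frac49F^{ij}P_i\bar P_j ,
\label{G}
\end{equation}
where
\begin{equation}
Z=W-X^iP_i,\qquad X^i=\frac13F^{ij}F_j,\qquad Q=3X^iF_i-F .
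\end{equation}
Classically $X^i=V_i$ and $Q=3F_0$. The first term in Eq. (\ref{G}) is the warped version of the
perfect square of Ref. \cite{DRSW}.

\section{Moduli stabilisation with zero or positive vacuum energy}
\label{ms}

We state the one-loop correction here and work out its consequences, leaving the derivation to
Sect. \ref{ve}.

\subsection{The Casimir term}

At one loop in the five-dimensional theory,
\begin{equation}
F=F_0+f_1(V_1)+f_2(V_2)+F_C(V_1,V_2).
\label{Ffull}
\end{equation}
Each $f_i$ depends on one boundary only. Any term which is local in the fifth dimension has this
form, because the bulk solution does not depend on where the boundaries are. The $f_i$ therefore
mix with counterterms and are not fixed by the low-energy theory. The Casimir term $F_C$ is the
interaction between the boundaries. It is finite, and for any warping it is given by
\begin{equation}
F_C=\frac{\kappa_4^2}{24\pi^2}\Big[(h_{2,1}-1)\,C_{4/5}-(h_{1,1}-1)\,C_{2/5}\Big],
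\label{main}
\end{equation}
where
\begin{equation}
C_\nu=-\int_0^\infty dk\,k\ln\left(1-R_\nu\right),\qquad
R_\nu=\frac{I_\nu(ku_2)K_\nu(ku_1)}{K_\nu(ku_2)I_\nu(ku_1)},
\label{Cnu}
\end{equation}
and $I_\nu$, $K_\nu$ are modified Bessel functions. The split in Eq. (\ref{Ffull}) is fixed by
requiring that $F_C$ vanish as $u_1\to\infty$ and as $u_2\to0$.

We shall see that $0<C_{4/5}<C_{2/5}$. The ratio $C_{4/5}/C_{2/5}$ tends to one for small warping
and to zero as $V_2/V_1\to0$. Apart from $h_{1,1}=h_{2,1}=1$, where $F_C$ vanishes, there are three
cases:
\begin{itemize}
\item if $h_{2,1}>h_{1,1}=1$, then $F_C>0$ for every warping;
\item if $h_{2,1}\le h_{1,1}$, then $F_C<0$ for every warping;
\item if $h_{2,1}>h_{1,1}>1$, then $F_C$ is positive for small warping and negative for
sufficiently large warping.
\end{itemize}

For small warping, $F_C$ and the corresponding correction $\delta K_C=-3F_C/F_0$ reduce to
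\begin{equation}
F_C\approx\frac{4\gamma V_1^{1/3}}{9d^2},\qquad
\delta K_C\approx-\frac{\gamma}{d^3},\qquad
\gamma=\frac{3\zeta(3)}{64\pi^2}(h_{2,1}-h_{1,1})\,\alpha^2\kappa_4^2 .
\label{small}
\end{equation}
The factor $h_{2,1}-h_{1,1}=N_H-N_V-2$ is the one known for a flat fifth dimension. We shall show
that Eq. (\ref{small}) also holds in eleven dimensions, whatever the value of $l_5m_{CY}$.

\subsection{Supersymmetric vacua}

Consider a classical vacuum with $D_iW=0$ and energy $U_0=-3m_{3/2}^2/\kappa_4^2$. The first term
in Eq. (\ref{U}) is of second order in $\delta K$ there, and so is the effect of the shift in the
moduli. The one-loop energy is
\begin{equation}
\delta U=U_0\,\delta K ,
\label{dU}
\end{equation}
and its Casimir part is
\begin{equation}
U_C=\frac{3m_{3/2}^2}{8\pi^2F_0}\Big[(h_{2,1}-1)\,C_{4/5}-(h_{1,1}-1)\,C_{2/5}\Big].
\label{UC}
\end{equation}
This can be positive, but cancelling $U_0$ would need $\delta K=-1$, which is outside the loop
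expansion.

Eq. (\ref{UC}) differs from the result of Ref. \cite{AM}, which is positive for all Hodge numbers.
That result was obtained from gauge-fixed determinants on flat four-dimensional space, and it came
entirely from the ghosts. Flat space is not a solution when $U_0<0$, and determinants evaluated
away from a solution generally depend on the gauge. Eq. (\ref{UC}) is evaluated on the anti-de
Sitter solution, where every supermultiplet contributes.

\subsection{Minkowski and de Sitter minima}

A small correction can still determine the vacuum if the classical terms in Eq. (\ref{G}) nearly
cancel. We take $h_{2,1}>h_{1,1}=1$, so that $\gamma>0$, and $\mu>\tau\ge1$. As in Ref. \cite{AM},
the complex structure and bundle moduli are treated as fixed. We shall show that, for small
$\gamma$, the theory defined by Eqs. (\ref{W}) and (\ref{Ffull}) has minima with zero or positive
energy.

The expansion parameter is $\eta=\gamma^{1/5}$, with $\mu$, $\tau$ and the Hodge numbers held
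fixed. We assume that the $f_i$ and their first four derivatives are $o(\eta)$. This is a weak
condition, since the five-dimensional loop contributes to them at order $\eta^5$, up to logarithms.

Choose $v_{CY}$ so that the vacuum is near $V=1$, and write
\begin{equation}
S_1=1+\eta x_1+i\theta_1/\tau,\qquad S_2=1+\eta x_2+i\theta_2/\mu .
\end{equation}
The superpotential parameters are expressed in terms of an overall scale $M>0$ and a number $r$,
\begin{equation}
c=\frac{M}{2\tau}e^{\tau},\qquad b=\frac{M}{2\mu}e^{\mu-\eta r/2},\qquad
w=M\left(1+\frac1{2\tau}\right)+M\left(1+\frac1{2\mu}\right)e^{-\eta r/2}.
\end{equation}
Then $P_1=-Me^{-\tau\eta x_1-i\theta_1}$ and $P_2=-Me^{-\mu\eta x_2-\eta r/2-i\theta_2}$.
Convenient coordinates for the volume moduli are
\begin{equation}
x=\left(\tau-\tfrac12\right)x_1+\left(\mu-\tfrac12\right)x_2,\qquad y=x_1-x_2=d/\eta .
\end{equation}

By Eq. (\ref{small}), $F_C$ is $O(\eta^3)$, its gradient is $O(\eta^2)$, and its Hessian is
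$8\eta e_ie_j/(3y^4)+o(\eta)$ with $e_i=(1,-1)$. It follows that
\begin{equation}
F^{ij}=\frac94\begin{pmatrix}V_1^{2/3}&0\\0&-V_2^{2/3}\end{pmatrix}
-\frac{27\eta}{2y^4}\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad
X^i=V_i,\qquad F=\frac43\eta y,\qquad Q=4\eta y ,
\label{est}
\end{equation}
each with an error $o(\eta)$. The errors remain $o(\eta)$ after two derivatives with respect to
the $x_i$, uniformly on compact subsets of $y>0$.

The potential is even under $(\theta_1,\theta_2)\to(-\theta_1,-\theta_2)$. At $\theta_i=0$ it is
therefore stationary in the axions, and they do not mix with the volume moduli. There
$Z=-M\eta x+o(\eta)$, and Eq. (\ref{G}) gives $G=M^2\eta\,[g+o(1)]$, where
\begin{equation}
g=\frac{x^2}{y}+\left(2\tau-\tfrac23\right)x_1-\left(2\mu-\tfrac23\right)x_2-r+\frac{24}{y^4}.
\end{equation}
The last term is the Casimir energy. Completing the square in $x$,
\begin{equation}
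U=\frac{27M^2}{64\kappa_4^2\eta}
\left[\frac{(x-\lambda y)^2}{y^3}+\frac py-\frac r{y^2}+\frac{24}{y^6}+o(1)\right],
\label{Ulim}
\end{equation}
with
\begin{equation}
\lambda=\frac{\mu-\tau}{\mu+\tau-1},\qquad
p=\frac{2(\tau-\frac13)(\mu-\frac12)+2(\mu-\frac13)(\tau-\frac12)}{\mu+\tau-1}-\lambda^2 .
\end{equation}
For $\mu>\tau\ge1$ we have $0<\lambda<1$, and the first term in $p$ is at least $4/3$, so $p>0$.

The stationary points of the limiting potential satisfy
\begin{equation}
x=\lambda y,\qquad 2r=py+144y^{-4}.
\label{stat}
\end{equation}
Define
\begin{equation}
y_0=(96/p)^{1/5},\qquad r_0=\tfrac54\,py_0 .
\end{equation}
The function $py+144y^{-4}$ decreases until $y=6^{1/5}y_0$, where it equals $6^{1/5}r_0$, and then
increases. For $2r>6^{1/5}r_0$ there are two stationary points, a non-degenerate minimum at the
smaller value of $y$ and a saddle at the larger one. At the minimum the bracket in Eq. (\ref{Ulim})
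equals $p(y^5-y_0^5)/(2y^6)$. This is negative for $r>r_0$, zero for $r=r_0$, and positive for
\begin{equation}
\tfrac12\,6^{1/5}r_0<r<r_0 .
\label{window}
\end{equation}
Since the convergence in Eq. (\ref{Ulim}) includes two derivatives, the minimum persists for small
non-zero $\eta$. Its energy is continuous in $r$ and changes sign, so it vanishes exactly at some
$r=r_0+o(1)$.

For the axions, write $Z=A_1e^{-i\theta_1}+A_2e^{-i\theta_2}-w$, where $A_1\to M(1+1/2\tau)$ and
$A_2\to M(1+1/2\mu)$ as $\eta\to0$. The second term in Eq. (\ref{G}) depends on the $\theta_i$ only
through the part proportional to $F^{12}=O(\eta)$. The quadratic terms in $G$ are therefore
\begin{equation}
\frac4Q\left(A_1\theta_1+A_2\theta_2\right)^2
-\frac{4Z_0}{Q}\left(A_1\theta_1^2+A_2\theta_2^2\right)+O(\eta M^2\theta^2),
\end{equation}
where $Z_0$ is the value of $Z$ at the minimum. By Eq. (\ref{stat}), $-4Z_0/Q\to M\lambda>0$, and
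the quadratic form is positive definite. All four real moduli are massive. Supersymmetry is broken,
since $U\ge0$ and $W\to-2M$, and $M$ can be chosen to keep $m_{3/2}$ and the moduli masses below
the Kaluza-Klein scale.

These minima depend on the sign of the Casimir term. On $x=\lambda y$ the limiting potential is
proportional to $g/y^2$, with second derivative $(g''-2g/y^2)/y^2$ at a stationary point. If the
Casimir term is dropped or reversed in sign, then $g''\le0$ and $g'>0$. Stationarity requires
$g'=2g/y$, so $g>0$ and the second derivative is negative.

At the Minkowski minimum,
\begin{equation}
d\approx\left(\frac{96\gamma}{p}\right)^{1/5},\qquad \delta K_C\approx-\frac{p\,d^2}{96},
\end{equation}
so the loop correction is small. As an illustration, take $\alpha_{GUT}=0.04$, $\beta=1$, $\mu=5$
and $\tau=2.5$, which are in the range used in Ref. \cite{AM}, and $h_{2,1}=101$. The leading-order
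formulae give
\begin{equation}
\gamma\approx1.9\times10^{-6},\qquad p\approx5.7,\qquad d\approx0.13,\qquad
|\delta K_C|\approx10^{-3},\qquad l_5m_{CY}\approx0.9\lambda_1^{1/2}.
\end{equation}
The separation is about five times the value $l_5m_{CY}\approx0.18\lambda_1^{1/2}$ implied by
Ref. \cite{AM}.

The existence of these minima is a statement about the effective theory. The classical function
$F_0$ omits the exchange of massive Calabi-Yau modes between the sources on the two boundaries. This
falls off as $e^{-l_5m_{CY}}$, which is below $0.02$ in the example for $\lambda_1\ge20$. It is not
suppressed by sending $\alpha_{GUT}$ to zero, and we do not claim that $\eta\to0$ is a controlled
limit of the full $M$-theory.

\section{Vacuum energy of the bulk supermultiplets}
\label{ve}

Katz et al. \cite{KRSS} obtained the vacuum energy in anti-de Sitter space from a known
$\delta K$. We shall run their argument in reverse. For any $V_1$, $V_2$ and any non-zero value of
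$W$, the conditions $D_iW=0$ and Eq. (\ref{W}) can be solved for $b$, $c$ and $w$. The other bulk
moduli enter the action quadratically about the universal solution, so their supersymmetry
conditions hold if $W$ has no terms linear in them. Every point $(V_1,V_2)$ can thus be made into a
supersymmetric $AdS_4$ vacuum, with a radius $L=1/m_{3/2}$ as large as we like.

By Eq. (\ref{dU}), the one-loop energy of this vacuum is
\begin{equation}
\delta U=-\frac{3}{\kappa_4^2L^2}\,\delta K+o(L^{-2}).
\label{probe}
\end{equation}
Loops of light fields and higher-derivative terms in four dimensions are of higher order in $1/L$.
Field redefinitions do not matter, because they leave the first-order change in the on-shell action
unaltered. The term of order $L^{-2}$ in the energy of the massive modes therefore determines
$\delta K(V_1,V_2)$. This function is independent of $b$, $c$ and $w$, and so it also applies to
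the vacua with broken supersymmetry.

\subsection{A single supermultiplet}

The massive modes form long multiplets of $OSp(1|4)$. A multiplet of superspin $j$ contains fields
with spin $J$ and lowest energy $\Delta/L$ given by \cite{Heidenreich}
\begin{equation}
J=j:\quad \Delta-\tfrac32=mL\pm\tfrac12,\qquad\qquad
J=j\pm\tfrac12:\quad \Delta-\tfrac32=mL ,
\end{equation}
where $m$ tends to the flat-space mass as $L\to\infty$. For $j=0$ the field with $J=j-\frac12$ is
absent, which the factors $2J+1$ below take into account.

The heat kernel per unit volume for the physical modes of a massive field is \cite{CH}
\begin{equation}
H_J(t)=\frac{2J+1}{8\pi^2L^4}\int_0^\infty dx\,x\left[x^2+(J+\tfrac12)^2\right]
\tanh\pi(x+iJ)\;e^{-t[x^2+(\Delta-3/2)^2]/L^2}.
\end{equation}
Replacing the hyperbolic tangent by one makes an error $O(L^{-4})$, and so
\begin{equation}
H_J(t)=\frac{2J+1}{16\pi^2t^2}\,e^{-t(\Delta-3/2)^2/L^2}
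\left[1+(J+\tfrac12)^2\frac t{L^2}\right]+O(L^{-4}).
\end{equation}
Put $\hat\jmath=j+\frac12$ and remove a common factor $e^{-tm^2}/(16\pi^2t^2)$. The two fields of
spin $j$, and the pair with spins $j\pm\frac12$, contribute respectively
\begin{equation}
4\hat\jmath+\frac{4\hat\jmath^3t-\hat\jmath t+2\hat\jmath m^2t^2}{L^2}
\qquad\hbox{and}\qquad
4\hat\jmath+\frac{4\hat\jmath^3t+3\hat\jmath t}{L^2}.
\end{equation}
They have opposite statistics, and the cubic terms cancel in the supertrace,
\begin{equation}
\sum(-1)^{2J}H_J(t)=\frac{N_j}{16\pi^2L^2}\left(m^2-\frac2t\right)e^{-tm^2}+O(L^{-4}),
\qquad N_j=(-1)^{2j}(2j+1).
\end{equation}
The Mellin transform gives the zeta function of the multiplet,
\begin{equation}
\zeta_j(s)=\frac{N_j}{16\pi^2L^2}\,\frac{3-s}{1-s}\,m^{2-2s},
\end{equation}
and its vacuum energy is $-\frac12\zeta_j'(0)=N_jm^2(3\ln m^2-2)/(32\pi^2L^2)$. Absorbing the
constant into the renormalisation scale $\mu_R$ and comparing with Eq. (\ref{probe}),
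\begin{equation}
\delta K=-\frac{\kappa_4^2}{32\pi^2}\sum_{\rm multiplets}N_j\,m^2\ln\frac{m^2}{\mu_R^2}.
\label{index}
\end{equation}

The weights $N_0=1$ and $N_{1/2}=-2$ reproduce the known results for chiral and vector multiplets
\cite{GRU}, and $N_{3/2}=-4$ reproduces the result for massive gravitons in the Randall-Sundrum
model \cite{GRSST,Falkowski}. The derivation given here applies to every superspin and does not
depend on the internal geometry. We need both of these features.

\subsection{Arbitrary warping}

By Eq. (\ref{index}), we only have to find the masses on the domain wall with $W=0$ and sort them
into multiplets. The bosons are enough for this. As shown in the appendix, each physical mode
satisfies
\begin{equation}
u^{-\rho}\left(u^\rho f'\right)'-\frac q{u^2}f+k^2f=0 ,
\label{mode}
\end{equation}
with Dirichlet (D) or Neumann (N) conditions at both ends and the constants listed in Table
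\ref{tab}.

The solutions are $u^{(1-\rho)/2}$ times Bessel functions of order $\nu$, where
$\nu^2=(\rho-1)^2/4+q$. For Dirichlet conditions, the masses $k_n$ are given by the zeros
$k=\pm ik_n$ of
\begin{equation}
D_\nu(k)=I_\nu(ku_1)K_\nu(ku_2)-I_\nu(ku_2)K_\nu(ku_1).
\end{equation}
The Neumann problems all have $q=0$. In that case $u^\rho f'$ solves the Dirichlet problem with
$\rho$ replaced by $-\rho$, and the non-zero masses are given by $D_\nu$ with $\nu=|\rho+1|/2$.

\begin{table}[ht]
\caption{Bosonic Kaluza-Klein towers on the universal domain wall. The last column is the order of
the function $D_\nu$ which determines the masses.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
Field&Spin&Number&$\rho$&$q$&Boundary&$\nu$\\
\hline
graviton&2&1&$3/5$&0&N&$4/5$\\
graviphoton&1&1&$1/5$&$12/25$&D&$4/5$\\
volume and metric scalar&0&1&$13/5$&0&D&$4/5$\\
axion and graviphoton scalar&0&1&$9/5$&$12/25$&D&$4/5$\\
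complex structure moduli&0&$2h_{2,1}$&$3/5$&0&N&$4/5$\\
three-form scalars&0&$2h_{2,1}+2$&$-3/5$&0&D&$4/5$\\
\hline
vector multiplet gauge fields&1&$h_{1,1}-1$&$1/5$&0&D&$2/5$\\
vector multiplet scalars&0&$h_{1,1}-1$&$-1/5$&0&N&$2/5$
\end{tabular}
\end{ruledtabular}
\end{table}

The five-dimensional vector multiplets decouple from the other fields at quadratic order. They give
$h_{1,1}-1$ multiplets with $j=\frac12$ at each level of the $\nu=2/5$ tower. In the $\nu=4/5$
tower, each massive graviton needs one vector to complete a multiplet with $j=\frac32$. This uses
up the graviphoton, and leaves no vectors for multiplets with $j=\frac12$ or $j=1$. The
$4h_{2,1}+4$ real scalars must then form $2h_{2,1}+2$ multiplets with $j=0$. The total weights per
level are
\begin{equation}
\nu=\tfrac45:\quad -4+(2h_{2,1}+2)=2(h_{2,1}-1),\qquad\qquad
\nu=\tfrac25:\quad -2(h_{1,1}-1).
\label{weights}
\end{equation}

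Since $m^2=k^2/F_0$ and $\delta K=-3\,\delta F/F_0$, Eq. (\ref{index}) becomes
\begin{equation}
\delta F=\frac{\kappa_4^2}{96\pi^2}\sum N_j\,k_n^2\ln k_n^2 .
\label{dF}
\end{equation}
The renormalisation scale is set in five dimensions, so $F_0$ does not appear in the logarithm.
Changing this scale, or allowing for its dependence on $u$ through the warp factor, adds local
terms which belong to $f_1+f_2$ (see Refs. \cite{GPT,MN}).

The sum is done by the contour method of those references. For $\frac12<s<1$,
\begin{equation}
\sum_nk_n^{-2s}=\frac{\sin\pi s}{\pi}\int_0^\infty dk\,k^{-2s}\,\partial_k\ln D_\nu(k),
\end{equation}
and we need minus the derivative of the analytic continuation at $s=-1$. Write
\begin{equation}
\ln D_\nu=\ln I_\nu(ku_1)+\ln K_\nu(ku_2)+\ln(1-R_\nu).
\end{equation}
After splitting the integral at a fixed value of $k$, each term can be continued separately. The
first two depend on one boundary each. The third decays exponentially, and its integral converges
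at $s=-1$. Integrating by parts,
\begin{equation}
\sum_nk_n^2\ln k_n^2=\int_0^\infty dk\,k^2\,\partial_k\ln(1-R_\nu)+\dots=2C_\nu+\dots,
\end{equation}
where the dots are the single-boundary terms. Together with Eqs. (\ref{weights}) and (\ref{dF}),
this gives Eq. (\ref{main}).

The properties of $C_\nu$ used in Sect. \ref{ms} follow from the Wronskian of $I_\nu$ and $K_\nu$,
which gives
\begin{equation}
R_\nu=\exp\left(-2\int_{ku_2}^{ku_1}\omega_\nu(x)\,dx\right),\qquad
\omega_\nu(x)=\frac1{2xI_\nu(x)K_\nu(x)}.
\end{equation}
Hence $0<R_\nu<1$ and $C_\nu>0$. The product $I_\nu(x)K_\nu(x)$ is the diagonal value of the
positive Green function of $-\partial_x^2-x^{-1}\partial_x+\nu^2x^{-2}+1$. By the resolvent
identity it decreases strictly as $\nu>0$ increases. The same is then true of $R_\nu$, and so
$C_{4/5}<C_{2/5}$.

For large warping, the small-argument expansion of the Bessel functions of $ku_2$ gives
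\begin{equation}
C_\nu\approx\frac{1}{u_1^2}\left(\frac{V_2}{V_1}\right)^{5\nu/3}
\frac{2^{1-2\nu}}{\Gamma(\nu)\Gamma(\nu+1)}\int_0^\infty dx\,x^{1+2\nu}\frac{K_\nu(x)}{I_\nu(x)} ,
\end{equation}
and $C_{4/5}/C_{2/5}$ vanishes like $(V_2/V_1)^{2/3}$.

For small warping, put $\ell=u_1-u_2$ and $\delta=\ell/u_2$. Then
\begin{equation}
\ell^2C_\nu=-\int_0^\infty dx\,x\ln\left[1-\exp\left(
-2x\int_0^1\omega_\nu(x/\delta+xt)\,dt\right)\right].
\end{equation}
The function $\omega_\nu$ behaves as $\nu/x$ near zero and tends to one at infinity, so it has a
positive lower bound. Each derivative $(x\partial_x)^n\omega_\nu$ with $n\ge1$ is bounded by a
multiple of $\omega_\nu$ and vanishes at infinity. By dominated convergence,
\begin{equation}
\ell^2C_\nu\to\tfrac14\zeta(3),\qquad (\delta\partial_\delta)^n(\ell^2C_\nu)\to0
\qquad\hbox{as }\delta\to0 .
\end{equation}
With $\ell\approx l_5V_1^{-1/6}$ and $F_0\approx\frac43V_1^{1/3}d$, the first limit gives Eq.
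(\ref{small}). The second shows that Eq. (\ref{small}) may be differentiated, as we did to obtain
Eq. (\ref{est}).

\subsection{The Calabi-Yau modes}

Now take the leading order in $\alpha$ at fixed $l_5$, set $V=1$, and keep every mode of
eleven-dimensional supergravity on $R^4\times Y\times S^1/Z_2$. A five-dimensional field of mass
$m_Y$ has modes on the covering circle with
\begin{equation}
k^2=m_Y^2+(n\pi/l_5)^2 .
\end{equation}
The $Z_2$ exchanges $n$ with $-n$ and commutes with the four unbroken supercharges. As
representations of these supercharges, the invariant states with $n\ne0$ are therefore equivalent
to the states on the circle with $n>0$.

On the circle there are eight supercharges. Supergravity modes carry no membrane charge, so their
central charge is the momentum $n\pi/l_5$. If $m_Y>0$, the mass exceeds the central charge and the
multiplets are long. Acting on a lowest state of spin $j$, the four additional supercharges
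generate the superspins $j\otimes(0\oplus\frac12\oplus0)$. The total weight is
\begin{equation}
2N_j+N_{j+1/2}+N_{j-1/2}=(-1)^{2j}\left[2(2j+1)-(2j+2)-2j\right]=0 .
\end{equation}
This is the familiar vanishing of the second helicity supertrace on a long $N=2$ multiplet
\cite{Kiritsis}. Eq. (\ref{index}) turns it into a cancellation in the vacuum energy, separately
for every $m_Y>0$ and every $n>0$.

The modes with $n=0$ need not cancel, because the projection removes part of each multiplet.
However, their masses $k=m_Y$ do not depend on $l_5$, and in Eq. (\ref{dF}) they contribute only to
$f_1+f_2$. The same is true of the boundary gauge multiplets.

All of the dependence on the separation therefore comes from fields with $m_Y=0$. Their total
weight per level is $2(h_{2,1}-h_{1,1})=-\chi$, where $\chi$ is the Euler number of $Y$. Using the
regularised sums $\sum n^2=0$ and $\sum n^2\ln n^2=\zeta(3)/(2\pi^2)$,
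\begin{equation}
\delta K_C=\frac{\chi\,\zeta(3)\,\kappa_{11}^2}{64\pi^2\,v_{CY}\,l_5^3}.
\label{eleven}
\end{equation}
This is Eq. (\ref{small}), now with no condition on the eigenvalues of $Y$.

There is an independent check. Replacing the interval by a circle of circumference $l_5$ doubles
both the masses and the number of modes, which multiplies Eq. (\ref{eleven}) by eight. The theory
is then the type IIA string on $Y$, with $\kappa_{11}^2/l_5^3=2\pi^2(2\pi\alpha')^3$. We obtain
$\delta K=\chi\zeta(3)/[4(2\pi)^3{\cal V}]$, where ${\cal V}=v_{CY}/(4\pi^2\alpha')^3$. This agrees
in sign and magnitude with the known result $K=-\ln[8{\cal V}-2\chi\zeta(3)/(2\pi)^3]$
\cite{COGP}, whose origin in Kaluza-Klein loops was explained in Ref. \cite{GV}.

\section{Conclusion}

We have calculated the Casimir energy of heterotic $M$-theory, to leading order in the gravitino
mass, in the two cases left open in Ref. \cite{AM}. For arbitrary warping the five-dimensional
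result is Eq. (\ref{main}), which involves just two towers of masses. For small warping the massive
Calabi-Yau modes cancel, and the Casimir calculation no longer needs a large first eigenvalue. The
sign depends on the Hodge numbers and, when $h_{2,1}>h_{1,1}>1$, on the warping.

The Casimir energy is too small to lift a supersymmetric vacuum. In the effective theory with two
condensates it can instead balance the terms induced by the warping. This gives de Sitter minima
over the range (\ref{window}) and a Minkowski minimum at its upper end, with both axions
stabilised.

We have not constructed a complete compactification. That would need a bundle and fluxes which fix
the remaining moduli and give suitable values of $b$, $c$ and $w$. It would also need the
condensing group with the larger $\beta$-function coefficient to lie on the boundary with the
larger volume, so that $\mu>\tau$. The classical corrections to $F_0$ and the local terms $f_i$
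would have to be checked in each such model. Eq. (\ref{index}) should be useful beyond the
universal solution, for example with 5-branes in the bulk, since it reduces the Casimir problem to
finding the bosonic spectrum.

\appendix
\section{The bosonic modes in five dimensions}

This appendix derives the entries in Table \ref{tab}. With $\phi=\ln V$, the terms in the universal
sector which contribute at quadratic order are \cite{LOSW,MOS}
\begin{equation}
2\kappa_5^2{\cal L}=R-\frac12(\partial\phi)^2-\frac13\alpha^2e^{-2\phi}
-\frac32{\cal F}_{MN}{\cal F}^{MN}
-\frac12e^{-2\phi}(\partial\sigma-2\alpha{\cal A})^2-2e^{-\phi}|\partial\xi|^2 ,
\end{equation}
where $M,N$ are five-dimensional indices and $R$ is positive on a sphere. On the boundaries $\xi$,
${\cal A}_\mu$ and the normal component of $\partial\sigma-2\alpha{\cal A}$ vanish. The derivative
of $V$ along the unit normal is fixed, and the extrinsic curvature is proportional to
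$V^{-1}g_{\mu\nu}$. We use a prime for $\partial_u$ and put $\partial^\mu\partial_\mu=k^2$. The
background satisfies
\begin{equation}
{\cal H}\equiv\frac{a'}a=\frac1{5u},\qquad \phi'=6{\cal H},\qquad
a^2\alpha^2e^{-2\phi}=18{\cal H}^2 .
\label{bg}
\end{equation}

Transverse traceless metric perturbations behave as massless scalars with Neumann conditions. So do
the complex structure moduli, which appear in neither the bulk potential nor the boundary tensions.
Their kinetic terms carry the weight $a^3$, and $\rho=3/5$.

Expanding the three-form in harmonic forms on $Y$ gives $2h_{2,1}+2$ real scalars, including the
two components of $\xi$. Their three internal indices supply a factor $V^{-1}=a^{-6}$ in the
kinetic term, so the weight is $a^{-3}$ and $\rho=-3/5$. They have no mass terms, and they vanish
on the boundaries.

The gauge-invariant field $B={\cal A}-\partial\sigma/(2\alpha)$ has a squared mass
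$2\alpha^2/(3V^2)$. Using Eq. (\ref{bg}) and raising indices with the flat metric, its field
equation is
\begin{equation}
\partial^M\left(a{\cal F}_{MN}\right)=\frac{12}{25u^2}\,aB_N .
\label{proca}
\end{equation}
The transverse part of $B_\mu$ therefore has $\rho=1/5$, $q=12/25$ and Dirichlet conditions. For
the scalar part, put $f=u^{-9/5}B_u$, which vanishes on the boundaries. The divergence of Eq.
(\ref{proca}) gives $\partial^\mu B_\mu=-u^{9/5}f'$. The $u$ component is
\begin{equation}
k^2B_u-(\partial^\mu B_\mu)'=\frac{12}{25u^2}B_u ,
\end{equation}
which becomes Eq. (\ref{mode}) with $\rho=9/5$ and $q=12/25$.

The volume perturbation $\delta\phi$ mixes with the metric. As in Ref. \cite{CGK}, the massive
modes can be described with the boundaries at fixed $u$ and
\begin{equation}
ds^2=a^2\left[(1+2\psi)\eta_{\mu\nu}dx^\mu dx^\nu+(1-4\psi)du^2\right].
\end{equation}
The $\mu u$ and $uu$ Einstein equations reduce to
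\begin{equation}
\psi'+2{\cal H}\psi=-{\cal H}\,\delta\phi,\qquad
k^2\psi={\cal H}\left[\delta\phi'+6{\cal H}(2\psi+\delta\phi)\right].
\label{ein}
\end{equation}
The boundary condition on the extrinsic curvature coincides with the first of these. The condition
on the normal derivative of $V$ makes the square bracket vanish, so $\psi$ obeys Dirichlet
conditions when $k\ne0$. Substituting $\delta\phi=-5u\psi'-2\psi$ into the second equation gives
\begin{equation}
\psi''+\frac{13}{5u}\psi'+k^2\psi=0 ,
\end{equation}
and $\rho=13/5$.

The remaining $h_{1,1}-1$ gauge fields obey Eq. (\ref{proca}) without the mass term, and so have
$\rho=1/5$ and $q=0$. Moss and Norman \cite{MN} found that their scalar partners have the same
non-zero masses, given by the Bessel cross product of order $2/5$. The last row of the table is
their scalar problem, written for the shape moduli multiplied by $V^{1/3}$.

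\begin{thebibliography}{99}

\bibitem{HW} P. Horava and E. Witten, Nucl. Phys. {\bf B460}, 506 (1996), hep-th/9510209;
Nucl. Phys. {\bf B475}, 94 (1996), hep-th/9603142.

\bibitem{LOSW} A. Lukas, B. A. Ovrut, K. S. Stelle and D. Waldram, Phys. Rev. {\bf D59}, 086001
(1999), hep-th/9803235; Nucl. Phys. {\bf B552}, 246 (1999), hep-th/9806051.

\bibitem{BO} V. Braun and B. A. Ovrut, JHEP {\bf 07}, 035 (2006), hep-th/0603088.

\bibitem{CS} F. Paccetti Correia and M. G. Schmidt, {\it F-term uplift in heterotic M-theory},
arXiv:0905.0846.

\bibitem{AM} N. Ahmed and I. G. Moss, Nucl. Phys. {\bf B833}, 133 (2010), arXiv:0907.1602.

\bibitem{LO} M. A. Luty and N. Okada, JHEP {\bf 04}, 050 (2003), hep-th/0209178.

\bibitem{CST} F. Paccetti Correia, M. G. Schmidt and Z. Tavartkiladze, Nucl. Phys. {\bf B751}, 222
(2006), hep-th/0602173.

\bibitem{GRSST} T. Gregoire, R. Rattazzi, C. A. Scrucca, A. Strumia and E. Trincherini, Nucl. Phys.
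{\bf B720}, 3 (2005), hep-th/0411216.

\bibitem{Falkowski} A. Falkowski, JHEP {\bf 05}, 073 (2005), hep-th/0502072.

\bibitem{KRSS} A. Katz, M. Redi, Y. Shadmi and Y. Shirman, {\it Supersymmetry breaking and moduli
stabilization in AdS}, hep-th/0512246.

\bibitem{MOS} I. G. Moss, J. T. Omotani and P. M. Saffin, {\it Reducing heterotic M-theory to five
dimensional supergravity on a manifold with boundary}, arXiv:1108.5456.

\bibitem{MN} I. G. Moss and J. P. Norman, JHEP {\bf 09}, 020 (2004), hep-th/0401181.

\bibitem{Ying} R.-J. Ying, {\it Moduli-space Laplacians of warped Kaluza-Klein towers},
arXiv:2612.20445.

\bibitem{Ahmed} N. Ahmed, {\it Possible contributions to the bulk Casimir energy in heterotic
M-theory}, arXiv:1407.1801.

\bibitem{BMS} W. Buchm\"uller, J. M\"oller and J. Schmidt, {\it Light moduli in almost no-scale
models}, arXiv:0909.0482.

\bibitem{BB} V. Balasubramanian and P. Berglund, JHEP {\bf 11}, 085 (2004), hep-th/0408054.

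\bibitem{CAW} M. Cicoli, S. de Alwis and A. Westphal, {\it Heterotic moduli stabilisation},
arXiv:1304.1809.

\bibitem{ABCV} R. \'Alvarez-Garc\'{\i}a, I. Basile, S. Chen and C. Vafa, {\it Scale-separated
quasi-dS and the Swampland}, arXiv:2611.10116.

\bibitem{BBDO} V. Braun, T. Brelidze, M. R. Douglas and B. A. Ovrut, JHEP {\bf 07}, 120 (2008),
arXiv:0805.3689.

\bibitem{AM08} N. Ahmed and I. G. Moss, JHEP {\bf 12}, 108 (2008), arXiv:0809.2244.

\bibitem{DRSW} M. Dine, R. Rohm, N. Seiberg and E. Witten, Phys. Lett. {\bf B156}, 55 (1985).

\bibitem{Heidenreich} W. Heidenreich, Phys. Lett. {\bf B110}, 461 (1982).

\bibitem{CH} R. Camporesi and A. Higuchi, Phys. Rev. {\bf D47}, 3339 (1993).

\bibitem{GRU} M. T. Grisaru, M. Ro\v{c}ek and R. von Unge, Phys. Lett. {\bf B383}, 415 (1996),
hep-th/9605149.

\bibitem{GPT} J. Garriga, O. Pujolas and T. Tanaka, Nucl. Phys. {\bf B655}, 127 (2003),
hep-th/0111277.

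\bibitem{Kiritsis} E. Kiritsis, {\it Introduction to superstring theory}, hep-th/9709062.

\bibitem{COGP} P. Candelas, X. C. de la Ossa, P. S. Green and L. Parkes, Nucl. Phys. {\bf B359}, 21
(1991).

\bibitem{GV} R. Gopakumar and C. Vafa, {\it M-theory and topological strings I}, hep-th/9809187.

\bibitem{CGK} C. Cs\'aki, M. L. Graesser and G. D. Kribs, Phys. Rev. {\bf D63}, 065002 (2001),
hep-th/0008151.

\end{thebibliography}

\end{document}
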